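\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introconj}[introthm]{Conjecture}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}

\title{Knots are virtually determined by their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

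\begin{document}

\begin{abstract}
We show that the fundamental group of every closed oriented three-manifold has a finite-index subgroup such that all knots with homotopy class in that subgroup are determined by their complements. This extends the theorem of Daemi, Manolescu and Rozenblyum on nullhomotopic knots. We also show that every closed oriented three-manifold has a finite cover in which all knots are determined by their complements. The proofs apply Heegaard Floer correction terms in towers of finite covers.
\end{abstract}
\maketitle

\section{Introduction}

A knot $K$ in a closed, connected, oriented three-manifold $Y$ is \emph{determined by its complement} if every knot in $Y$ whose exterior is orientation-preservingly homeomorphic to that of $K$ is carried to $K$ by an orientation-preserving homeomorphism of $Y$. The basic result on this property is due to Gordon and Luecke.

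\begin{introthm}[\cite{GL}]
Every knot in $S^3$ is determined by its complement.
\end{introthm}

The expected generalization is the \emph{oriented knot complement conjecture} \cite[Problem 1.81(D)]{Kirby}, \cite[Conjecture 6.2]{Gordon}.

\begin{introconj}\label{conj}
A knot in a closed oriented three-manifold is determined by its complement, provided that its exterior is irreducible and is not a solid torus.
\end{introconj}

This is usually approached through Dehn surgery. We write $\cong$ for orientation-preserving diffeomorphism, and call a slope $s$ on $K$ \emph{cosmetic} if $s$ is not the meridian and $Y_s(K)\cong Y$. A knot is \emph{trivial} if it bounds an embedded disk. If a knot is trivial or has no cosmetic slope, then it is determined by its complement (Lemma~\ref{lem:complement}).

Conjecture~\ref{conj} is known for nullhomologous knots in L-spaces \cite{Gainullin} and for knots in circle bundles over surfaces of genus at least two \cite{CY}. Lee \cite{Lee} recently proved it when $\pi_1(Y)$ is finite, and for knots in rational homology spheres whose homology class is non-zero and isotropic for the linking form. A proof of the related cosmetic surgery conjecture for knots in $S^3$ has been announced in \cite{OpenAI}. The result closest to ours puts no restriction on the ambient manifold. It was proved by Daemi, Manolescu and Rozenblyum, using instanton Floer homology.

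\begin{introthm}[{\cite[Theorem 3]{DMR}}]\label{thm:DMR}
A non-trivial nullhomotopic knot in a closed oriented three-manifold has no cosmetic slope.
\end{introthm}

Our main result replaces the trivial subgroup of $\pi_1(Y)$ in this statement by a subgroup of finite index.

\begin{introthm}\label{thm:main}
For every closed oriented three-manifold $Y$, there is a characteristic subgroup $\Gamma\subset\pi_1(Y)$ of finite index such that no non-trivial knot with homotopy class in $\Gamma$ has a cosmetic slope. In particular, every knot with homotopy class in $\Gamma$ is determined by its complement.
\end{introthm}

The subgroup $\Gamma$ depends only on $\pi_1(Y)$, and nothing is assumed about the exterior of the knot. For instance, if $n$ is the index of $\Gamma$, the theorem applies to every knot homotopic to the $n$-th power of a loop. If we are willing to pass to a finite cover, the condition on the homotopy class disappears.

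\begin{introthm}\label{thm:cover}
Every closed oriented three-manifold has a finite cover $Z$ in which no non-trivial knot has a cosmetic slope. In particular, every knot in $Z$ is determined by its complement.
\end{introthm}

Thus Conjecture~\ref{conj} holds virtually for all closed oriented three-manifolds. We do not prove the conjecture itself; Section~\ref{sec:example} explains where the method stops.

The same argument gives the following restriction, valid for arbitrary knots in arbitrary manifolds.

\begin{introthm}\label{thm:nilpotent}
Let $K\subset Y$ have a cosmetic slope at distance $\Delta$ from the meridian. Let $\ell$ be a prime such that either $\ell\nmid\Delta$, or $[K]=0$ in $H_1(Y;\F_\ell)$. Then every homomorphism from $\pi_1(Y)$ to a finite $\ell$-group sends $K$ to the identity.
\end{introthm}

Recall that a group is \emph{residually $\ell$} if each non-trivial element survives in some quotient that is a finite $\ell$-group.

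\begin{introcor}\label{cor:residual}
Let $K\subset Y$ be a non-trivial knot. Then $K$ has no cosmetic slope in either of the following cases:
\begin{enumerate}
\item[(a)] $\pi_1(Y)$ is residually $\ell$ for infinitely many primes $\ell$;
\item[(b)] $\pi_1(Y)$ is residually nilpotent and $K$ is nullhomologous.
\end{enumerate}
\end{introcor}

\begin{proof}
Suppose there is a cosmetic slope, at distance $\Delta$ from the meridian. In case (a), apply Theorem~\ref{thm:nilpotent} to one of the given primes that does not divide $\Delta$. In case (b), apply it to all primes, and recall that finitely generated nilpotent groups are residually finite and that finite nilpotent groups are products of groups of prime power order. In both cases $K$ is nullhomotopic, contrary to Theorem~\ref{thm:DMR}.
\end{proof}

\begin{example}
Let $Y$ fiber over the circle, with monodromy acting unipotently on the first homology of the fiber $\Sigma$. The group $\pi_1(\Sigma)$ is residually $\ell$ for every $\ell$, and the monodromy has $\ell$-power order on each of its characteristic finite $\ell$-group quotients. Hence $\pi_1(Y)$ is residually $\ell$ for every $\ell$, and all knots in $Y$ are determined by their complements. This covers the hyperbolic mapping tori of pseudo-Anosov elements of the Torelli group. $\blacklozenge$
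\end{example}

\subsection{Sketch of the proof}
We show that a knot as in Theorem~\ref{thm:main} which has a cosmetic slope is nullhomotopic. Theorem~\ref{thm:DMR}, which we use but do not reprove, then finishes the argument.

A cosmetic slope gives a two-handle cobordism $W$ from $Y$ to itself whose signature is minus the number of handles. Suppose that $K$ dies in a suitable characteristic finite quotient $P$ of $\pi_1(Y)$. Then $W$ has a $P$-cover $\wt W$, which is again a cobordism from a three-manifold to itself, and is again definite. We glue $m$ copies of $\wt W$ in a circle. Correction terms show that the part of the intersection form contributed by the handles is diagonal, and $P$ permutes the diagonal basis freely.

It follows that, modulo the homology of $Y$, the mod $\ell$ classes coming from the handles of $W$ are images of classes in the cover. They therefore contribute nothing new to $H_2(P;\F_\ell)$. By Stallings' exact sequence, this says that $K$ also dies in the next quotient of the mod $\ell$ lower central series, and we repeat. A theorem of Aschenbrenner and Friedl \cite{AF} provides a finite cover of $Y$ for which this series has trivial intersection. The subgroup $\Gamma$ is chosen so that the induction can start there.

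Several ingredients have earlier sources. Cyclic gluings of the surgery cobordism appear in the index computation of \cite[Section 4.3]{DMR}. Correction terms are applied to the surgery cobordism itself in \cite{Lee}. The action of a finite group on the diagonal basis of a definite four-manifold is studied in \cite{HT}. The passage from second homology to central series is due to Stallings \cite{Stallings} and Dwyer \cite{Dwyer}.

\subsection{Organization of the paper}
Section~\ref{sec:loops} constructs the cobordism and its covers. Section~\ref{sec:lattice} contains the Floer-theoretic part of the argument. In Section~\ref{sec:series} we carry out the induction and prove Theorems~\ref{thm:main}, \ref{thm:cover} and~\ref{thm:nilpotent}. Section~\ref{sec:example} discusses the hypotheses.

\section{From cosmetic slopes to definite cobordisms}\label{sec:loops}

All manifolds are smooth, compact and oriented, and are connected unless we say otherwise. We write $M$ for the exterior of $K\subset Y$, and $\mu$ for the meridian.

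\subsection{Two lemmas on Dehn filling}

\begin{lemma}\label{lem:complement}
If $K$ is trivial or has no cosmetic slope, then it is determined by its complement.
\end{lemma}

\begin{proof}
An orientation-preserving homeomorphism from the exterior of $K'\subset Y$ to $M$ sends the meridian of $K'$ to a slope $s$ with $Y_s(K)\cong Y$. If $s=\mu$, it extends over $Y$ and takes $K'$ to $K$. Otherwise $K$ is trivial, and $Y_s(K)$ is the connected sum of $Y$ with $s$-surgery on the unknot in $S^3$. Uniqueness of prime decompositions gives $s=1/n$ for some $n$. After composing with twists along a disk bounded by $K$, we are back in the case $s=\mu$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $s$ be a slope at distance $\Delta$ from $\mu$. Let $\F$ be a field with a possibly trivial involution, such that $\Delta\ne0$ in $\F$. Let $\psi:\pi_1(M)\to\F^\times$ be a character with $\psi\bar\psi=1$ that is trivial on $\pi_1(\partial M)$. Suppose that
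\[
\dim H_1(Y;\F_\psi)=\dim H_1(Y_s(K);\F_\psi).
\]
Then neither $\mu$ nor $s$ vanishes in $H_1(M;\F_\psi)$, and $[K]=0$ in $H_1(Y;\F_\psi)$.
\end{lemma}

\begin{proof}
By duality, the kernel of $H_1(\partial M;\F)\to H_1(M;\F_\psi)$ is a line. Filling along a slope lowers the dimension of $H_1$ by one if the slope is not in this line, and does not change it otherwise. The classes $\mu$ and $s$ are linearly independent, so at most one of them is in the line. By hypothesis, then, neither is. Hence $\mu$ spans the image of $H_1(\partial M;\F)$, and this whole image dies in $Y$.
\end{proof}

\subsection{Definite loops}

\begin{definition}
A \emph{definite loop} on a closed three-manifold $Y$ is a pair $(W,h)$, where $W:Y\to Y'$ is a cobordism built from $k\ge1$ two-handles and satisfying $\sigma(W)=-k$, and $h:Y'\to Y$ is an orientation-preserving diffeomorphism. We write
\[
N_W=\ker\big(\pi_1(Y)\to\pi_1(W)\big)
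\]
for the normal closure of the attaching circles.
\end{definition}

\begin{lemma}\label{lem:surgery}
If $K\subset Y$ has a cosmetic slope, then $Y$ or $-Y$ admits a definite loop for which $N_W$ is the normal closure of $K$.
\end{lemma}

\begin{proof}
Fix a framing of $K$, and apply Lemma~\ref{lem:half} with $\F=\Q$ and $\psi$ trivial. We find that $K$ is rationally nullhomologous, and that the rational longitude and the cosmetic slope have distinct coefficients $x,y\in\Q$. Reversing the orientation of $Y$ negates both, so we may assume $y<x$. Write
\[
y=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_k}}},\qquad a_1=\lfloor y\rfloor,\quad a_2,\dots,a_k\le-2.
\]
Attach a two-handle along $K$ with framing $a_1$, and further two-handles along a chain of unknots, starting with a meridian of $K$, with framings $a_2,\dots,a_k$. By slam dunks, the outgoing boundary is $Y_y(K)\cong Y$.

The intersection form on $H_2(W;\Q)$ modulo the image of $H_2(Y;\Q)$ is given by the rational linking matrix. This matrix is tridiagonal, with diagonal $(a_1-x,a_2,\dots,a_k)$ and adjacent entries $\pm1$. The block belonging to the unknots is negative definite, and its Schur complement is $y-x<0$. So $\sigma(W)=-k$. The unknots are nullhomotopic in $Y$, which gives the claim about $N_W$.
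\end{proof}

\begin{lemma}\label{lem:radical}
Let $(W,h)$ be a definite loop with $k$ handles, and let $\F$ be a field such that the attaching circles vanish in $H_1(Y;\F)$. Then:
\begin{enumerate}
\item[(a)] the inclusions of $Y$ and $Y'$ in $W$ induce isomorphisms on $H_1(\,\cdot\,;\F)$;
\item[(b)] the images of $H_2(Y;\F)$ and $H_2(Y';\F)$ in $H_2(W;\F)$ both equal the radical of the intersection form, which has codimension $k$.
\end{enumerate}
The hypothesis always holds for $\F=\Q$, and $W$ is negative semidefinite with $b_2^-(W)=k$.
\end{lemma}

\begin{proof}
Take coefficients in $\F$. Statement (a) for $Y$ is the hypothesis. Turning $W$ upside down shows that $H_1(Y')\to H_1(W)$ is onto. It is then an isomorphism, since $Y'\cong Y$. Consequently $H_2(W)$ surjects onto both $H_2(W,Y)$ and $H_2(W,Y')$, with kernels the two images in (b). The intersection form factors through the perfect pairing between these two $k$-dimensional spaces, and (b) follows.

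Over $\Q$, the intersection form has rank at least $|\sigma(W)|=k$, and it factors through the image of $H_2(W)$ in $H_2(W,Y)=\Q^k$. So this image is everything, which means that the attaching circles vanish in $H_1(Y;\Q)$. The form then has rank $k$ and signature $-k$.
\end{proof}

\subsection{Passing to finite covers}
For a finitely generated group $\pi$ and a finite group $G$, let $\Theta_G(\pi)$ be the intersection of the kernels of all homomorphisms $\pi\to G$. This is a characteristic subgroup of finite index.

\begin{lemma}\label{lem:cover}
Let $(W,h)$ be a definite loop on $Y$ with $k$ handles, and put $\pi=\pi_1(Y)$. Suppose that $N_W\subset\Theta_G(\pi)$, and put $P=\pi/\Theta_G(\pi)$. Let $\wt W:\wt Y\to\wt Y'$ be the regular cover of $W$ associated to the surjection $\pi_1(W)\to P$. Then $h$ lifts to a diffeomorphism $\wt h:\wt Y'\to\wt Y$, and $(\wt W,\wt h)$ is a definite loop with $k|P|$ handles. Moreover $N_{\wt W}=N_W$, as subgroups of $\pi_1(\wt Y)=\Theta_G(\pi)$.
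\end{lemma}

\begin{proof}
Write $\pi'=\pi_1(Y')$ and $\pi_W=\pi_1(W)$. Both $\pi$ and $\pi'$ surject onto $\pi_W$, so we have injections of finite sets
\[
\Hom(\pi,G)\longleftarrow\Hom(\pi_W,G)\longrightarrow\Hom(\pi',G).
\]
The left one is a bijection by hypothesis. Since $\pi'$ is isomorphic to $\pi$, the right one is a bijection too. Hence the preimages of $\Theta_G(\pi_W)$ in $\pi$ and $\pi'$ are $\Theta_G(\pi)$ and $\Theta_G(\pi')$. So $\wt Y$ and $\wt Y'$ are the connected covers belonging to these two subgroups. The isomorphism $h_*$ takes one subgroup to the other, and therefore $h$ lifts.

Each handle has $|P|$ lifts. Let $X$ and $\wt X$ be the closed four-manifolds obtained by gluing together the ends of $W$ by $h$ and those of $\wt W$ by $\wt h$. Then $\wt X\to X$ is a covering of degree $|P|$. Novikov additivity and the signature theorem give
\[
\sigma(\wt W)=\sigma(\wt X)=|P|\,\sigma(X)=|P|\,\sigma(W)=-k|P|.
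\]
The last claim holds because $\pi_1(\wt W)=\Theta_G(\pi)/N_W$.
\end{proof}

\section{Correction terms and classes of square $-1$}\label{sec:lattice}

Fix a definite loop $(W,h)$ on $Y$ with $k$ handles. For $m\ge2$, take copies $W_j$ of $W$ indexed by $j\in\Z/m$, and use $h$ to glue the outgoing end of $W_j$ to the incoming end of $W_{j+1}$. Call the resulting closed four-manifold $X_m$. The incoming end of $W_j$ is a copy $Y_j$ of $Y$, which we call a \emph{level}.

\subsection{A diagonal lattice}
When $b_1(Y)>0$, the manifold $X_m$ need not be definite, so we cannot quote Donaldson's theorem. We use the following two results in its place.

\begin{theorem}[Behrens--Golla {\cite[Theorem 4.1]{BG}}]\label{thm:BG}
There is an invariant $\delta(Y,\ft)\in\Q$ of closed three-manifolds with torsion spin$^c$ structures that has the following property. Let $(U,\fs)$ be a negative semidefinite spin$^c$ cobordism from $(Y,\ft)$ to $(Y',\ft')$, with $\ft$ and $\ft'$ torsion, such that $H_1(Y;\Q)\to H_1(U;\Q)$ is injective. Then
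\[
c_1(\fs)^2+b_2^-(U)\le\delta(Y',\ft')-\delta(Y,\ft).
\]
\end{theorem}

Here $\delta=4\underline d+2b_1$, where $\underline d$ is the twisted Heegaard Floer correction term.

\begin{theorem}[Elkies \cite{Elkies}]\label{thm:Elkies}
If every characteristic vector $c$ in a negative definite unimodular lattice of rank $n$ satisfies $c^2+n\le0$, then the lattice is isomorphic to $\langle-1\rangle^{\oplus n}$.
\end{theorem}

By Lemma~\ref{lem:radical}, a class in $H^2(W;\Q)$ vanishes on $Y$ if and only if it vanishes on $Y'$. These classes form a $k$-dimensional space $V$. It is the image of $H^2(W,\partial W;\Q)$, so it carries a negative definite cup product form. It is also the isomorphic image of $H^2(W,Y;\Q)$. Write $V_j$ for the copy of $V$ belonging to $W_j$, and set
\[
\mathcal A=\{x\in H^2(X_m;\Z)\mid x|_{Y_0}\text{ is torsion}\}.
\]
An element of $\mathcal A$ is torsion on every level, so rationally it comes from $\bigoplus_j H^2(W_j,\partial W_j;\Q)$. Restriction to the pieces therefore gives a map
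\begin{equation}\label{eq:restrict}
\mathcal A\longrightarrow\bigoplus_{j\in\Z/m}V_j
\end{equation}
that takes the cup product form to the orthogonal sum of the forms on the $V_j$. Let $L_m$ be its image. Every element of $V_j$ can be extended by zero to a rational class on $X_m$, so $L_m$ is a negative definite lattice of rank $km$.

\begin{prop}\label{prop:diagonal}
The lattice $L_m$ is isomorphic to $\langle-1\rangle^{\oplus km}$.
\end{prop}

\begin{proof}
The lattice $\mathcal H=H^2(X_m;\Z)/\Tors$ is unimodular. Let $I\subset\mathcal H$ consist of the elements with a non-zero multiple that is Poincar\'e dual to a class carried by $Y_0$. Then $I$ is primitive and isotropic, and $I^\perp=\mathcal A/\Tors$. It follows that the radical of $I^\perp$ is $I$, and that $I^\perp/I$ is unimodular. Since \eqref{eq:restrict} preserves the forms and $L_m$ is definite, $L_m=I^\perp/I$.

Next, we claim that every characteristic vector of $L_m$ is the image of $c_1(\fs)$ for a spin$^c$ structure $\fs$ on $X_m$ with $c_1(\fs)\in\mathcal A$. Start with any $\fs$. The class $c_1(\fs)$ is characteristic and $I$ is isotropic, so $c_1(\fs)$ pairs evenly with $I$. As $I$ is primitive and $\mathcal H$ is unimodular, some $z\in H^2(X_m;\Z)$ satisfies $2z\cdot u=c_1(\fs)\cdot u$ for all $u\in I$. Twisting $\fs$ by $-z$, we arrange that $c_1(\fs)\in\mathcal A$. Its image is characteristic in $L_m$. The characteristic vectors form one coset of $2L_m$, so twisting further by elements of $\mathcal A$ produces all of them.

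Given such an $\fs$, cut $X_m$ along $Y_0$. The result is a definite loop with $km$ handles, and $\fs$ induces the same torsion spin$^c$ structure on its two ends. By Lemma~\ref{lem:radical}, Theorem~\ref{thm:BG} applies and gives $c_1(\fs)^2+km\le0$. Now use Theorem~\ref{thm:Elkies}.
\end{proof}

\subsection{Moving a class off a level}
The lattice $L_m$ ignores torsion, whereas we will need to work modulo a prime. The next lemma makes up for this.

\begin{lemma}\label{lem:local}
There is an $m_0$ such that the following holds whenever $m_0$ divides $m$. Every $e\in L_m$ with $e^2=-1$ has a preimage in $\mathcal A$ whose Poincar\'e dual is carried by the complement of some level.
\end{lemma}

\begin{proof}
The elements of $V$ that come from $H^2(W;\Z)$ form a lattice. So there is an integer $c\ge1$ such that all its non-zero elements $v$ satisfy $|v^2|\ge1/c$. Let $\tau$ be the order of $\Tors H^2(Y;\Z)$, and take $m_0=c\,(\tau+1)!$.

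Let $x\in\mathcal A$ be any preimage of $e$. At most $c$ of the components of $e$ in $\bigoplus V_j$ are non-zero. Since $m\ge c(\tau+1)$, there are $\tau$ consecutive pieces $W_j$ on which $x$ is torsion. Among the $\tau+1$ levels bounding these pieces, two have the same restriction of $x$ in $\Tors H^2(Y;\Z)$. Call them $Y_a$ and $Y_{a+d}$, where $1\le d\le\tau$.

As $d$ divides $m$, we can repeat the torsion classes $x|_{W_a},\dots,x|_{W_{a+d-1}}$ periodically around $X_m$. The resulting classes agree on all levels. By the Mayer--Vietoris sequence, they are the restrictions of a class $z\in H^2(X_m;\Z)$. This class lies in the kernel of \eqref{eq:restrict}, and $x-z$ vanishes on $Y_a$. Hence $x-z$ is a preimage of $e$ that comes from $H^2(X_m,Y_a;\Z)\cong H_2(X_m\smallsetminus Y_a;\Z)$.
\end{proof}

\subsection{The action of the deck group}

\begin{prop}\label{prop:key}
In the situation of Lemma~\ref{lem:cover}, let $\varphi:W\to BP$ classify the cover $\wt W$. If the attaching circles of $W$ vanish in $H_1(Y;\F_\ell)$, then
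\[
\varphi_*H_2(W;\F_\ell)=\varphi_*H_2(Y;\F_\ell)\quad\text{in }H_2(P;\F_\ell).
\]
\end{prop}

\begin{proof}
The lift $\wt h$ satisfies $\wt h\circ g=\alpha(g)\circ\wt h$ for some automorphism $\alpha$ of $P$. Choose $m$ divisible by the order of $\alpha$ and by the constant of Lemma~\ref{lem:local} for the loop $(\wt W,\wt h)$. Form $\wt X_m$ and $\wt L_m$ from this loop. Letting $g\in P$ act on $\wt W_j$ as $\alpha^j(g)$ makes $p:\wt X_m\to X_m$ a regular $P$-cover. Its classifying map $\Phi:X_m\to BP$ restricts to $\varphi$ on $W_0$.

\smallskip
\emph{Step 1: the action on the diagonal basis is free.} By Proposition~\ref{prop:diagonal}, the vectors of square $-1$ in $\wt L_m$ form $km|P|$ mutually orthogonal pairs $\pm e$. The group $P$ permutes these pairs. If it did not do so freely, we would have $ge=\pm e$ for some $e$ and some $g$ of prime order.

Suppose the order of $g$ is odd. Then $g$ reverses no vector, so its trace on $\wt L_m\otimes\Q$ is the number of pairs that it fixes, which is positive. However, $\wt L_m\otimes\Q$ is a sum of copies of $H^2(\wt W,\wt Y;\Q)$, and $P$ permutes the lifted handles freely. So the trace is zero, a contradiction.

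Suppose $g$ has order two. Let $x\in H_2(\wt X_m;\Z)$ be dual to a preimage of $e$, and let $q:\wt X_m\to\wt X_m/\langle g\rangle$ be the double covering. Since $q^*$ preserves $w_2$, the Wu formula gives
\[
x\cdot x+x\cdot gx=q_*x\cdot q_*x\equiv\langle w_2,q_*x\rangle=\langle w_2,x\rangle\equiv x\cdot x\pmod 2.
\]
This contradicts $x\cdot gx=e\cdot ge=\mp1$.

\smallskip
\emph{Step 2: classes that come from the cover.} Choose vectors $e_1,\dots,e_{km}$ representing the orbits of pairs. By Lemma~\ref{lem:local}, each $e_i$ has a preimage dual to a class $\wt x_i\in H_2(\wt X_m;\Z)$ carried by the complement of a level. Put $x_i=p_*\wt x_i$. Then $x_i$ is carried by the complement of a level in $X_m$. We have $\Phi_*x_i=0$ because $\Phi\circ p$ is nullhomotopic, and Step 1 gives
\begin{equation}\label{eq:orthonormal}
x_i\cdot x_j=\sum_{g\in P}e_i\cdot ge_j=-\delta_{ij}.
\end{equation}

\smallskip
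\emph{Step 3: a dimension count.} From now on take coefficients in $\F_\ell$. Let $\mathcal B\subset H_2(X_m)$ be the sum of the images of the $H_2(W_j)$, and let $\mathcal B_0$ be the image of $H_2(Y_0)$. By Lemma~\ref{lem:radical}(b), all the $H_2(Y_j)$ have image $\mathcal B_0$, and $\dim\mathcal B/\mathcal B_0\le km$. Also $\mathcal B_0$ is orthogonal to $\mathcal B$, since the interiors of the $W_j$ are disjoint from $Y_0$.

Cutting $X_m$ along a level gives a linear chain of copies of $W$. By Lemma~\ref{lem:radical}(a), the Mayer--Vietoris connecting maps from the second homology of this chain vanish, so that homology is spanned by the $H_2(W_j)$. Hence the reductions of the $x_i$ lie in $\mathcal B$. By \eqref{eq:orthonormal}, these $km$ classes are linearly independent modulo $\mathcal B_0$. Together with $\mathcal B_0$, they therefore span $\mathcal B$. Since $\Phi_*x_i=0$, we obtain $\Phi_*\mathcal B=\Phi_*\mathcal B_0$, which implies the claim.
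\end{proof}

\section{The lower central series}\label{sec:series}

\subsection{The induction}
Fix a prime $\ell$. The mod $\ell$ lower central series of a finitely generated group $\pi$ is defined by
\[
\gamma_1\pi=\pi,\qquad\gamma_{n+1}\pi=[\pi,\gamma_n\pi]\,(\gamma_n\pi)^\ell.
\]
Each $\pi/\gamma_n\pi$ is a finite $\ell$-group, and every homomorphism from $\pi$ to a finite $\ell$-group kills some $\gamma_n\pi$. The subgroup $\gamma_2\pi$ is the kernel of $\pi\to H_1(\pi;\F_\ell)$.

Now let $\pi$ be the fundamental group of a connected CW complex $U$, and let $n\ge2$. The five-term exact sequence \cite{Stallings}, together with the surjectivity of $H_2(U;\F_\ell)\to H_2(\pi;\F_\ell)$, gives a natural isomorphism
\begin{equation}\label{eq:stallings}
\gamma_n\pi/\gamma_{n+1}\pi\cong\coker\big(H_2(U;\F_\ell)\to H_2(\pi/\gamma_n\pi;\F_\ell)\big).
\end{equation}

\begin{theorem}\label{thm:climb}
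Let $(W,h)$ be a definite loop on $Y$, and put $\pi=\pi_1(Y)$. If $N_W\subset\gamma_2\pi$, then $N_W\subset\gamma_n\pi$ for all $n$.
\end{theorem}

\begin{proof}
Suppose that $N_W\subset\gamma_n\pi$ for some $n\ge2$. Put $\pi_W=\pi_1(W)$ and
\[
P=\pi/\gamma_n\pi=\pi_W/\gamma_n\pi_W.
\]
Since $\gamma_nP$ is trivial, $\Theta_P(\pi)=\gamma_n\pi$. The attaching circles vanish in $H_1(Y;\F_\ell)$, so Proposition~\ref{prop:key} applies with $G=P$. It says that $H_2(Y;\F_\ell)$ and $H_2(W;\F_\ell)$ have the same image in $H_2(P;\F_\ell)$. By \eqref{eq:stallings}, the map
\[
\gamma_n\pi/\gamma_{n+1}\pi\longrightarrow\gamma_n\pi_W/\gamma_{n+1}\pi_W
\]
is an isomorphism. The image of $N_W$ lies in its kernel, so $N_W\subset\gamma_{n+1}\pi$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:nilpotent}}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
If $\ell\nmid\Delta$, then Lemma~\ref{lem:half}, with $\F=\F_\ell$ and $\psi$ trivial, shows that $[K]=0$ in $H_1(Y;\F_\ell)$. So in both cases the loop of Lemma~\ref{lem:surgery} has $N_W\subset\gamma_2\pi_1(Y)$. By Theorem~\ref{thm:climb}, $K$ lies in every $\gamma_n\pi_1(Y)$.
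\end{proof}

To prove Theorem~\ref{thm:main}, we need the following result.

\begin{theorem}[Aschenbrenner--Friedl \cite{AF}]\label{thm:AF}
For all but finitely many primes $\ell$, the fundamental group of a given compact three-manifold has a finite-index subgroup that is residually $\ell$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\pi=\pi_1(Y)$. Choose a prime $\ell$ and a finite-index subgroup $\Gamma_0\subset\pi$ that is residually $\ell$. This property passes to subgroups, so we may take $\Gamma_0$ to be normal. Set
\[
G=\pi/\Gamma_0,\qquad\Gamma_1=\Theta_G(\pi),\qquad\Gamma=\gamma_2\Gamma_1.
\]
Then $\Gamma$ is characteristic and has finite index in $\pi$. The group $\Gamma_1$ is contained in $\Gamma_0$, so it is residually $\ell$.

Suppose that $K$ has homotopy class in $\Gamma$ and has a cosmetic slope. The loop $(W,h)$ of Lemma~\ref{lem:surgery} has $N_W\subset\Gamma\subset\Theta_G(\pi)$. Lemma~\ref{lem:cover} gives a definite loop $(\wt W,\wt h)$ on a manifold with fundamental group $\Gamma_1$, and $N_{\wt W}=N_W\subset\gamma_2\Gamma_1$. Applying Theorem~\ref{thm:climb} to this loop, we get
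\[
N_W\subset\bigcap_n\gamma_n\Gamma_1=\{1\}.
\]
Thus $K$ is nullhomotopic, and it is trivial by Theorem~\ref{thm:DMR}. The last assertion of the theorem follows from Lemma~\ref{lem:complement}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}
Call a closed three-manifold \emph{good} if every knot in it that has a cosmetic slope is nullhomotopic. By Theorem~\ref{thm:DMR} and Lemma~\ref{lem:complement}, it suffices to find a good finite cover. Corollary~\ref{cor:residual}(a) supplies one for most prime manifolds, and the next two lemmas treat the others. We use two facts from \cite{Gruenberg}: finitely generated torsion-free nilpotent groups are residually $\ell$ for every prime $\ell$, and free products of residually $\ell$ groups are residually $\ell$.

\begin{lemma}\label{lem:sol}
A torus bundle $Z$ with Anosov monodromy is good.
\end{lemma}

\begin{proof}
Let $\epsilon:\pi_1(Z)\to\Z$ be induced by the fibration, so that $\ker\epsilon=\Z^2$. Since $b_1(Z)=1$, the only surjections onto $\Z$ are $\pm\epsilon$. Let $\xi$ be an eigenvalue of the monodromy, and give the quadratic field $\F=\Q(\xi)$ the involution $\xi\mapsto\xi^{-1}$. For each of the characters $\psi=\xi^{\pm\epsilon}$, the space
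\[
H_1(Z;\F_\psi)=\Z^2\otimes_{\Z[t^{\pm1}]}\F
\]
is one-dimensional. The group $\Z^2$ embeds in it, because the characteristic polynomial of the monodromy is irreducible over $\Q$.

Let $s$ be a cosmetic slope on $K\subset Z$. By Lemma~\ref{lem:half} over $\Q$, the class of $K$ lies in $\ker\epsilon$. So $\epsilon$, pulled back to $\pi_1(M)$, vanishes on $\pi_1(\partial M)$ and descends to a surjection $\pi_1(Z_s(K))\to\Z$. Under $Z_s(K)\cong Z$ this surjection is $\pm\epsilon$. Hence Lemma~\ref{lem:half} applies to $\psi=\xi^\epsilon$. It shows that $K$ vanishes in $H_1(Z;\F_\psi)$, and hence in $\Z^2$.
\end{proof}

\begin{lemma}\label{lem:graph}
Suppose that $\pi_1(Z)$ is residually $\ell$ for some prime $\ell$, and that $Z$ is one of the following:
\begin{enumerate}
\item[(a)] a circle bundle over an orientable surface of positive genus;
\item[(b)] a union of pieces $\Sigma_v\times S^1$ along their boundary tori, where each $\Sigma_v$ is orientable of positive genus, and the two fibers on each gluing torus have intersection number $\pm1$.
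\end{enumerate}
Then $Z$ is good.
\end{lemma}

\begin{proof}
We first factor the map $\pi_1(Z)\to H_1(Z;\Z)$ through a finitely generated torsion-free nilpotent group $E$. In case (b), use the usual presentation of $\pi_1(Z)$ as the fundamental group of a graph of groups. Its generators are the fibers $f_v$, the standard generators $a_{v,i},b_{v,i}$ and boundary curves $d_{v,j}$ of the surfaces $\Sigma_v$, and a stable letter for each edge outside a maximal tree. The relations say that $f_v$ is central in its vertex group, that $\prod_i[a_{v,i},b_{v,i}]=\prod_jd_{v,j}$, and that adjacent boundary tori are identified.

Let $A$ be the free abelian group on the $f_v$. Let $C$ be the free abelian group on the $a_{v,i}$, the $b_{v,i}$ and the stable letters. Each $d_{v,j}$ is a unique combination of the two fibers on its torus, and so determines an element of $A$. Let $z_v\in A$ be the sum of these elements over $j$. In case (a), make the same definitions with a single vertex $v$, and let $z_v$ be the multiple of $f_v$ that equals $\prod_i[a_{v,i},b_{v,i}]$ in the standard presentation. In both cases, abelianizing gives
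\[
H_1(Z;\Z)=\big(A/\langle z_v\rangle_v\big)\oplus C.
\]

Define a bilinear map $\beta:C\times C\to A$ by setting $\beta(a_{v,1},b_{v,1})=z_v$, and $\beta=0$ on all other ordered pairs of basis elements. Let $E$ be the set $A\times C$ with the product
\[
(z,x)(z',x')=(z+z'+\beta(x,x'),\,x+x').
\]
This group is torsion-free and nilpotent. The subgroup $A$ is central, $[a_{v,1},b_{v,1}]=z_v$, and $[a_{v,i},b_{v,i}]=1$ for $i>1$. So all the relations of $\pi_1(Z)$ hold in $E$, and we get a homomorphism $\pi_1(Z)\to E$. Its composition with $E\to E/\langle z_v\rangle_v$ is the abelianization.

Now let $K\subset Z$ have a cosmetic slope at distance $\Delta$ from the meridian. The group $E$ is residually $\ell'$ for any prime $\ell'\nmid\Delta$, so Theorem~\ref{thm:nilpotent} shows that $K$ dies in $E$. Thus $K$ is nullhomologous. We may then apply Theorem~\ref{thm:nilpotent} again, with the prime $\ell$, to see that $K$ is nullhomotopic.
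\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $Y_1,\dots,Y_n$ be the prime summands of the given manifold. By Theorem~\ref{thm:AF}, there is one prime $\ell$ for which each $Y_i$ has a finite cover with residually $\ell$ fundamental group. All further covers have this property too. We claim that one of these further covers, $Z_i$, is good. By geometrization there are four cases.
\begin{itemize}
\item $Y_i$ is spherical or is $S^1\times S^2$. Take $Z_i=S^3$ or $S^1\times S^2$. The latter is good by Corollary~\ref{cor:residual}(a).
\item $Y_i$ is hyperbolic or has a hyperbolic JSJ piece. Then a finite-index subgroup of $\pi_1(Y_i)$ embeds in a right-angled Artin group \cite{Agol,Wise,PW}. Such groups are residually torsion-free nilpotent \cite{DK}, so Corollary~\ref{cor:residual}(a) applies.
\item $Y_i$ is an aspherical Seifert manifold or a Sol manifold. Take $Z_i$ to be a circle bundle as in Lemma~\ref{lem:graph}(a), or a torus bundle as in Lemma~\ref{lem:sol}.
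\item $Y_i$ is a non-geometric graph manifold. Every such manifold has a finite cover of the form in Lemma~\ref{lem:graph}(b), by \cite[Lemma 2.1]{KL}. Apply this to the residually $\ell$ cover.
\end{itemize}

Let $d_i$ be the degree of $Z_i\to Y_i$, and let $d=\prod d_i$. Take $d/d_i$ copies of each $Z_i$, remove the preimages of the balls used to form the connected sum, and match up the $d$ preimages on the two sides of each connected sum sphere. A component $Z$ of the result is a finite cover of the given manifold. It is a connected sum of copies of the $Z_i$ and of $S^1\times S^2$. So its prime summands are good, and $\pi_1(Z)$ is residually $\ell$.

Let $s$ be a cosmetic slope on $K\subset Z$. Write the exterior as $M_0\#Z'$, with $M_0$ irreducible and $Z'$ closed, and let $Z''$ be the meridional filling of $M_0$. Then $Z=Z''\#Z'$. By uniqueness of oriented prime decompositions, $s$ is a cosmetic slope on $K\subset Z''$, and the prime summands of $Z''$ are good. If $Z''$ is $S^3$ or is prime, then $K$ is nullhomotopic.

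Otherwise, both fillings of $M_0$ are reducible. Gordon and Luecke \cite{GL2} proved that two reducible fillings of an irreducible manifold along a torus have distance at most one. So $\Delta=1$, and Theorem~\ref{thm:nilpotent} with the prime $\ell$ shows that $K$ is nullhomotopic. Hence $Z$ is good.
\end{proof}

If the given manifold is hyperbolic, the group $\pi_1(Z)$ above is residually torsion-free nilpotent. In that case the conclusion of Theorem~\ref{thm:cover} also holds for every finite cover of $Z$.

\section{An example illustrating why a subgroup is needed}\label{sec:example}

The orientation hypothesis in our theorems cannot be dropped, since it is already needed for nullhomotopic knots: there is one in $L(5,1)$ with a surgery to $-L(5,1)$, as explained in \cite{DMR}. The following standard example shows that the hypothesis of Theorem~\ref{thm:climb} is needed as well.

\begin{example}
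Let $K$ be the core of a Heegaard solid torus in a lens space $L(p,q)$ with $p>1$. Its exterior is a solid torus, whose meridian disk meets $\mu$ in $p$ points. A twist along this disk takes $\mu$ to a cosmetic slope at distance $p^2$. Lemma~\ref{lem:surgery} then gives a definite loop with $N_W=\pi_1(L(p,q))=\Z/p$. For a prime $\ell$ dividing $p$, the knot survives in the quotient $\Z/\ell$. So the condition on $\ell$ in Theorem~\ref{thm:nilpotent} cannot be removed. The same knot in $L(p,q)\#Y_0$, for any $Y_0$, shows that the subgroup $\Gamma$ in Theorem~\ref{thm:main} must sometimes be proper, even when the fundamental group is infinite. $\blacklozenge$
\end{example}

The exteriors in this example are excluded from Conjecture~\ref{conj}, which predicts that all knots with irreducible exterior other than a solid torus are determined by their complements, whatever their homotopy class. Our argument does not reach that statement. It shows that a knot which dies in one suitable finite quotient dies in larger ones, but when $\pi_1(Y)$ is perfect it has no way to take the first step. For example, if $K$ normally generates the fundamental group of a homology sphere other than $S^3$, then $W$ is simply connected and has no covers to use. We leave that case open.

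\end{document}
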